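\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp sign results for open discrete mappings]{Sharp sign results for Jacobians of open discrete mappings and applications to non-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3$ we construct a continuous, open and discrete mapping that belongs to $W^{1,p}$ for all $p<n-1$ and whose Jacobian changes sign. No such mapping exists in $W^{1,n-1}$. This settles a problem of Hencl. As an application, the analogue of the Ball--Evans approximation property for open discrete mappings fails, already in dimension three.
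\end{abstract}
\maketitle

\section{Introduction}

In the 1960s, \v{C}ernavskii and V\"ais\"al\"a showed that a continuous, open and discrete mapping $f$ from a domain $\Omega\subseteq\R^n$ to $\R^n$ is either sense-preserving or sense-reversing; see \cite{V66}. A Sobolev mapping also has an analytic orientation, the sign of its Jacobian $J_f=\det Df$. The two notions agree wherever $f$ is differentiable and $J_f\neq0$. Continuous open mappings in $W^{1,p}_{\loc}$ with $p>n-1$ are differentiable almost everywhere \cite{V65}, and Onninen weakened the hypothesis to $|Df|\in L^{n-1,1}$ \cite{On}. In these classes the Jacobian of an open discrete mapping therefore cannot change sign.

With less integrability, differentiability may fail. Haj\l asz asked in 2001 whether the Jacobian of a Sobolev homeomorphism can then change sign. Hencl and Mal\'y used linking numbers to prove the following result \cite{HM}.

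\begin{theorem}[Hencl--Mal\'y]\label{HM}
Suppose that $n\leq3$ and $p\geq1$, or that $n\geq4$ and $p>\lfloor n/2\rfloor$. If $f\in W^{1,p}_{\loc}(\Omega,\R^n)$ is a sense-preserving homeomorphism, then $J_f\geq0$ almost everywhere.
\end{theorem}

For $n\geq4$, counterexamples were found by Hencl and Vejnar when $p=1$ \cite{HV}, and by Campbell, Hencl and Tengvall when $p<\lfloor n/2\rfloor$ \cite{CHT}. The borderline exponent was studied in \cite{GH}, and Petr recently extended the three-dimensional theorem to $BV$ homeomorphisms \cite{Pe}.

Linking numbers are not preserved by mappings that branch. Hencl's survey \cite{He} poses the problem of whether Theorem~\ref{HM} remains true for continuous, open and discrete mappings. The range in question lies between $\lfloor n/2\rfloor$ and $n-1$, and is $1\leq p\leq2$ when $n=3$. We solve this problem for all $n$ and $p$: the sign of the Jacobian is determined by the topology if and only if $p\geq n-1$.

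\begin{theorem}\label{main}
Let $n\geq3$, and let $f\in W^{1,n-1}_{\loc}(\Omega,\R^n)$ be continuous, open, discrete and sense-preserving. Then $J_f\geq0$ almost everywhere.
\end{theorem}

This is the easy half. Goldstein and Haj\l asz remark in \cite{GH} that a degree argument reaches the exponent $n-1$ for homeomorphisms, and we check that discreteness can replace injectivity. Our principal result is that the exponent cannot be lowered at all. Write $U=(0,1)^n$ and $R(x)=(1-x_1,x_2,\dots,x_n)$.

\begin{theorem}\label{example}
Let $n\geq3$ and $\epsilon>0$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with
\begin{equation}\label{Phi}
\int_1^\infty\frac{\Phi(t)}{t^n}\,dt<\infty .
\end{equation}
There are a compact set $E\subset U$ with $|E|>1-\epsilon$ and a continuous, open, discrete and sense-preserving mapping $f\colon U\to U$ of class $W^{1,1}$ such that
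\begin{itemize}
\item every point has at most $2n$ preimages,
\item $f=R$ on $E$, and $J_f=-1$ almost everywhere on $E$,
\item $f$ is locally Lipschitz on $U\setminus E$, and $J_f>0$ almost everywhere there,
\item $\int_{U\setminus E}\Phi(|Df|)\leq C|U\setminus E|$, where $C$ depends only on $n$ and $\Phi$.
\end{itemize}
\end{theorem}

The choice $\Phi(t)=t^{n-1}/\log^2(e+t)$ gives one mapping that lies in $W^{1,p}$ for every $p<n-1$. To our knowledge, no example was known in dimension three, or with $p>\lfloor n/2\rfloor$ in any dimension. In the range of Theorem~\ref{HM} the Jacobian cannot be negative almost everywhere, since an open discrete mapping is a local homeomorphism on a dense open set \cite{V66}. We do not determine the least possible multiplicity, nor what happens in the Orlicz classes between $L^{n-1}$ and those allowed by \eqref{Phi}.

The Ball--Evans problem asks whether Sobolev homeomorphisms are strong limits of diffeomorphisms. A positive answer in dimension three was recently announced \cite{OA}. As in \cite{HV,CHT}, a change of sign obstructs approximation, so the corresponding statement for open discrete mappings is false.

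\begin{corollary}\label{nonapprox}
The mapping $f$ of Theorem~\ref{example} is not a limit in $W^{1,1}_{\loc}$ of continuous, open and discrete mappings of class $W^{1,n-1}_{\loc}$. In particular, it cannot be approximated by smooth or piecewise affine open discrete mappings.
\end{corollary}

Our construction resembles the scheme that Wildrick and Z\"urcher used to show that $L^{n,1}$ is sharp for differentiability \cite[Section~6]{WZ}. They build a set of positive measure from nested cubes and prescribe large oscillations in its gaps. Each oscillation is then concentrated near a point, which has zero capacity, until the norms are summable. We likewise prescribe the mapping in the gaps first, with no bound on its derivative, and afterwards concentrate the bad behavior cell by cell. In our case it is concentrated near a graph, which is negligible for $p<n-1$.

The new ingredient is a sense-reversing branched cover of bounded degree that fixes the Cantor set, together with a polyhedron whose complement is a neighborhood of a graph. The model is $z\mapsto\bar z^2/|z|$. It fixes three rays and maps each sector between them onto the complementary sector. We replace the three sectors by $2n+1$ interlaced balls, each a thickened tree.

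Several other ideas have precedents. Mappings that agree with a reflection on a Cantor set of positive measure appear in \cite{HV,CHT}. Reflecting each face of a plane graph onto its complement is a device from complex dynamics \cite{Ge}. Joining cells of one color into a single ball is classical in piecewise linear topology \cite{KT}. Heinonen and Rickman glued covers of fixed degree along nested regions to place a Cantor set in a branch set \cite{HR}. Retractions that are singular on a dual skeleton are standard in the theory of Sobolev mappings between manifolds \cite{Wh}.

Section~\ref{notation} collects definitions and the facts we need from piecewise linear topology. Theorem~\ref{main} is proved in Section~\ref{positive}. The branched cover is built in Section~\ref{cover}, and Section~\ref{sharp} contains the proofs of Theorem~\ref{example} and Corollary~\ref{nonapprox}.

\section{Notation and basic definitions}\label{notation}

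\subsection{Open and discrete mappings}
We write $|A|$ for the Lebesgue measure of $A\subseteq\R^n$. A continuous mapping $f\colon\Omega\to\R^n$ is \emph{open} if it maps open sets to open sets, and \emph{discrete} if no fiber has an accumulation point in $\Omega$. It is \emph{sense-preserving} if $\deg(f,G,y)>0$ for every domain $G\Subset\Omega$ and every $y\in f(G)\setminus f(\partial G)$. It is \emph{sense-reversing} if these degrees are all negative. See \cite[Chapter~I.4]{Ri}.

\subsection{Triangulations and piecewise linear balls}
All triangulations are linear and locally finite, and PL stands for piecewise linear. The barycenter of a simplex $\sigma$ is $\hat\sigma$, and the barycentric subdivision of a triangulation $K$ is $K'$. A subcomplex is \emph{full} if it contains every simplex whose vertices it contains.

Let $K$ triangulate a compact PL $m$-manifold $M$, possibly with boundary. The \emph{dual cell} $D(\sigma,M)$ of $\sigma\in K$ is the union of the simplices $[\hat\sigma_0,\dots,\hat\sigma_k]$ of $K'$ with $\sigma\subseteq\sigma_0\subsetneq\dots\subsetneq\sigma_k$. Each $m$-simplex of $K'$ lies in the dual cell of exactly one vertex. For distinct vertices $v$ and $v'$, the set $D(v,M)\cap D(v',M)$ equals $D([v,v'],M)$ if $[v,v']\in K$, and is empty otherwise. If $\Sigma$ is a component of $\partial M$, then $D(v,M)\cap\Sigma$ equals $D(v,\Sigma)$ if $v\in\Sigma$, and is empty otherwise.

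We use four standard facts \cite[Chapters~1--3]{RS}.
\begin{itemize}
\item[(P1)] The dual cell of a $k$-simplex is a PL $(m-k)$-ball.
\item[(P2)] If two PL $m$-balls intersect in a PL $(m-1)$-ball contained in the boundary of each, then their union is a PL $m$-ball.
\item[(P3)] (Newman's theorem.) The closure of the complement of a PL $m$-ball in a PL $m$-sphere is a PL $m$-ball with the same boundary.
\item[(P4)] A PL homeomorphism between the boundaries of two PL balls extends to a PL homeomorphism between the balls.
\end{itemize}

\subsection{Colorings and moves}
A \emph{coloring} of $K$ assigns to each vertex an element of a given finite set of colors. A simplex is \emph{monochromatic} if all its vertices have the same color. Let $K[c]$ be the full subcomplex spanned by the vertices of color $c$. We speak of a \emph{forest coloring} if every $K[c]$ is a graph without cycles, possibly empty. We speak of a \emph{tree coloring} if every $K[c]$ is a nonempty tree. In either case no triangle is monochromatic.

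To \emph{star} a simplex $\tau$ of positive dimension is to perform the stellar subdivision at $\hat\tau$. Only simplices containing $\tau$ are subdivided, and the new vertex $\hat\tau$ is joined exactly to the vertices of those simplices. If $\tau$ is not monochromatic, no monochromatic simplex on the old vertices is created or destroyed.

A \emph{move} consists in starring a family of non-monochromatic simplices, no two of which are faces of a common simplex, and coloring the new vertices. A move cuts each $n$-simplex into at most $n+1$ simplices of equal volume.

\section{Proof of Theorem \ref{main}}\label{positive}

We begin with a known degree formula; compare \cite{MST}. Let $B\subset\R^n$ be a ball and let $u\colon\overline B\to\R^n$ be continuous, with $u|_{\partial B}\in W^{1,n-1}(\partial B,\R^n)$ and $|u(\partial B)|=0$. Then for every smooth $(n-1)$-form $\omega$ on $\R^n$,
\begin{equation}\label{degree}
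\int_{\R^n}\deg(u,B,\cdot)\,d\omega=\int_{\partial B}u^*\omega .
\end{equation}
For smooth $u$ this follows from the area formula and Stokes' theorem. In general, take smooth mappings $u^k$ whose restrictions to $\partial B$ converge to $u$ uniformly and in $W^{1,n-1}(\partial B)$. The right-hand sides converge. By \eqref{degree} for $u^k$, the functions $\deg(u^k,B,\cdot)$ have uniformly bounded variation. They are supported in a fixed ball, so they are bounded in $L^{n/(n-1)}$. They converge to $\deg(u,B,\cdot)$ off the null set $u(\partial B)$, and hence in $L^1$. This proves \eqref{degree}.

Now suppose that $J_f<0$ on a set of positive measure. By the Lebesgue and $L^p$ differentiation theorems \cite[Section~6.1]{EG}, there is a point $x_0$ such that $A=Df(x_0)$ has negative determinant and
\[
f_r(x)=\frac{f(x_0+rx)-f(x_0)}{r}\longrightarrow Ax\quad\text{in }W^{1,n-1}(B(0,2),\R^n)\text{ as }r\to0 .
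\]
By Fubini's theorem there is a sequence $r_j\to0$ such that $u_j=f_{r_j}$ converges to $A$ in $W^{1,n-1}(\partial B(0,t))$ for almost every $t\in(1,2)$.

Since $f$ is discrete, each $y\in\R^n$ has finitely many preimages under $u_j$ in $\overline B(0,2)$. The compact set
\[
\{(t,y)\in[1,2]\times\R^n: y\in u_j(\partial B(0,t))\}
\]
thus has a finite section over each $y$, and so has measure zero. We may therefore choose $B=B(0,t)$ so that $u_j\to A$ in $W^{1,n-1}(\partial B)$ and $|u_j(\partial B)|=0$ for all $j$.

Take a nonnegative $\eta\in C_c^\infty(A(B))$ with integral $1$, and put
\[
\omega=\Big(\int_{-\infty}^{y_1}\eta(s,y_2,\dots,y_n)\,ds\Big)\,dy_2\wedge\dots\wedge dy_n .
\]
This form has a bounded continuous coefficient, and the minors of order $n-1$ of $u_j|_{\partial B}$ converge in $L^1(\partial B)$. Since $u_j$ is sense-preserving, \eqref{degree} gives
\[
0\leq\int_{\R^n}\deg(u_j,B,y)\,\eta(y)\,dy=\int_{\partial B}u_j^*\omega\longrightarrow\int_{\partial B}A^*\omega=-1,
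\]
a contradiction. \qed

\section{A branched cover that fixes a Cantor set}\label{cover}

Throughout this section $n\geq3$ and $Q_0=[0,1]^n$.

\subsection{Connecting a color class}

\begin{lemma}\label{connect}
Let $M$ be a PL $2$-sphere, or a compact connected PL manifold of dimension $m\geq3$. Let $K$ be a triangulation of $M$ with a forest coloring, and let $c$ be a color. Then $K[c]$ can be made into a nonempty tree by two moves. All new vertices have color $c$, the triangulation of $\partial M$ is unchanged, and so is $K[c']$ for every $c'\neq c$.
\end{lemma}

\begin{proof}
Write $m=\dim M$. In the first move, star every $m$-simplex that has no vertex of color $c$. The new vertices are isolated in $K[c]$. Now every $m$-simplex has a vertex of color $c$, and all its vertices of that color lie in one component of $K[c]$. We say that the simplex \emph{belongs} to this component. At least one $m$-simplex belongs to each component.

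Any two $m$-simplices are joined by a chain of $m$-simplices in which consecutive members share a non-monochromatic $(m-1)$-face. If $m\geq3$, this holds because $M$ is connected and no $(m-1)$-simplex is monochromatic. If $m=2$, it holds because the monochromatic edges form a forest, which does not separate the sphere.

Suppose that two $m$-simplices belong to different components and share a non-monochromatic $(m-1)$-face $\tau$. Then $\tau$ has no vertex of color $c$, so both vertices opposite to $\tau$ have color $c$. Form a multigraph whose vertices are the components of $K[c]$ and whose edges are these faces $\tau$. By the previous paragraph it is connected.

Choose a spanning tree of this multigraph and star the corresponding faces. This is a move, because an $m$-simplex has at most one $(m-1)$-face without the color $c$. Each new vertex has exactly two neighbors of color $c$, namely the two opposite vertices. Hence $K[c]$ becomes a tree. None of the starred simplices is monochromatic or lies in $\partial M$, which gives the remaining assertions.
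\end{proof}

\subsection{The Cantor set and its complement}
Fix an integer $\ell\geq1$ and put $\gamma_k=4^{-k-\ell}$. Let $\mathcal Q_0=\{Q_0\}$. Given $Q\in\mathcal Q_{k-1}$, divide it into $2^n$ congruent cubes and move every face of each of them inward by the distance $\gamma_k$. The resulting closed cubes are the \emph{children} of $Q$. They are pairwise disjoint and lie in the interior of $Q$. Let $\mathcal Q_k$ consist of all children of cubes in $\mathcal Q_{k-1}$.

At step $k$ the projection to a coordinate axis loses length $2^{k+1}\gamma_k$, and these losses sum to $2\cdot4^{-\ell}<1$. So the cubes never degenerate, and
\begin{equation}\label{measure}
E=\bigcap_{k\geq0}\bigcup_{Q\in\mathcal Q_k}Q\quad\text{satisfies}\quad|E|=(1-2\cdot4^{-\ell})^n .
\end{equation}
By induction, the cubes in $\mathcal Q_k$ have vertices in $\gamma_k\Z^n$ and side length at most $2^{-k}$.

For a cube $Q$ of the construction, the \emph{shell} $M_Q$ is $Q$ with the interiors of its children removed. It is a compact connected PL $n$-manifold. The sets $\partial Q$ will be called the \emph{spheres}. The shells form a locally finite cover of $Q_0\setminus E$. Two distinct shells are disjoint or meet in one sphere, which is a boundary component of both.

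\begin{lemma}\label{triangulation}
There is a triangulation $K$ of $Q_0\setminus E$, colored with $2n+1$ colors, such that
\begin{itemize}
\item[(a)] every shell and every sphere is a finite subcomplex on which the coloring is a tree coloring,
\item[(b)] $(\diam S)^n\leq C(n)|S|$ for every $n$-simplex $S$ of $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Q\in\mathcal Q_{k-1}$, the shell $M_Q$ is a union of cubes of the grid $\gamma_k\Z^n$. Call a face of one of these grid cubes, of any dimension from $0$ to $n$, a \emph{cell} if it is not contained in the boundary of a child of $Q$. The excluded faces are unions of cells of the child's shell. The relative interiors of all cells partition $Q_0\setminus E$, and the boundary of each cell is a union of cells.

Triangulate the cells in order of increasing dimension by coning from their centers. The simplices of the resulting triangulation $K$ are spanned by the centers of increasing chains of cells. An $n$-simplex in $M_Q$ lies in a cube of side $\gamma_k$ and has its vertices in $\frac18\gamma_k\Z^n$. It therefore satisfies an estimate of the form (b). We will apply a number of moves depending only on $n$, so (b) holds at the end.

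Let $\mathcal S$ be the union of the spheres. It is a full subcomplex, and starring a simplex of $\mathcal S$ keeps it full. Consequently each simplex of $K$ meets $\mathcal S$ in at most one face, and moves made simultaneously in all the spheres constitute a move of $K$.

Color the center of a $j$-dimensional cell with $j$ if the cell lies in $\mathcal S$, and with $n+j$ otherwise. Thus $\mathcal S$ carries the colors $0,\dots,n-1$, the other vertices carry the colors $n,\dots,2n$, and no edge is monochromatic.

First, apply Lemma~\ref{connect} in every sphere, successively for $c=0,\dots,n-1$. This takes $2n$ moves, after which each of these colors spans a tree in each sphere. The coloring of each shell is a forest coloring. Indeed, by fullness, a color $c<n$ spans the disjoint union of its trees in the boundary spheres, while a color $c\geq n$ spans no edges.

Second, successively for $c=n,\dots,2n$, star one $(n-1)$-simplex in each sphere and give the new vertex the color $c$. Since $n-1\geq2$, that simplex is not monochromatic. The new vertex is the only one of color $c$ in its sphere. In each adjacent shell it has just one neighbor outside the sphere, so it creates no monochromatic cycle in that shell. After these $n+1$ moves, every sphere has a tree coloring with all $2n+1$ colors, and every shell has a forest coloring.

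Finally, apply Lemma~\ref{connect} in every shell, successively for all $2n+1$ colors. This takes $4n+2$ moves and leaves the spheres unchanged.
\end{proof}

\subsection{Reflecting the color classes}

\begin{proposition}\label{reflection}
Let $E$ and $K$ be as above. There is a continuous mapping $F\colon Q_0\to Q_0$ such that
\begin{itemize}
\item[(i)] $F(U)\subseteq U$, the restriction $F|_U$ is open, and every point has at most $2n$ preimages,
\item[(ii)] $F$ is PL with negative Jacobian on each $n$-simplex of $K'$,
\item[(iii)] $F$ is the identity on $E$, and on every simplex of $K'$ all of whose vertices are barycenters of non-monochromatic simplices.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be a shell or a sphere, and let $c$ be a color. Define
\[
L_c(X)=\bigcup_{v\in X\text{ of color }c}D(v,X),\qquad L_c^*(X)=\bigcup_{c'\neq c}L_{c'}(X).
\]
Then $L_c^*(X)$ is the closure of $X\setminus L_c(X)$. If $\Sigma$ is a boundary sphere of a shell $M$, then $L_c(M)\cap\Sigma=L_c(\Sigma)$ and $L^*_c(M)\cap\Sigma=L^*_c(\Sigma)$.

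We claim that $L_c(X)$ and $L_c^*(X)$ are PL balls of dimension $\dim X$. The vertices of color $c$ in $X$ span a tree. We may list them so that each one after the first is adjacent to exactly one earlier vertex. Its dual cell then meets the union of the earlier ones in the dual cell of a single edge. By (P1) and (P2), $L_c(X)$ is a ball. If $X$ is a sphere, (P3) shows that $L_c^*(X)$ is a ball with the same boundary.

If $X=M$ is a shell, regard it as a subpolyhedron of a PL $n$-sphere. The closure of its complement consists of $2^n+1$ disjoint PL $n$-balls. Each of them meets $L_c(M)$ in an $(n-1)$-ball $L_c(\Sigma)$ lying in both boundaries. By (P2), the union of these balls with $L_c(M)$ is a ball. The closure of the complement of this union is $L_c^*(M)$, so the claim follows from (P3).

For each sphere $\Sigma$, use (P4) to choose a PL homeomorphism
\[
h_{c,\Sigma}\colon L_c(\Sigma)\to L_c^*(\Sigma)
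\]
that is the identity on the common boundary $L_c(\Sigma)\cap L_c^*(\Sigma)$. For a shell $M$, put $P_c(M)=L_c(M)\cap L_c^*(M)$. With $\Sigma$ ranging over the boundary spheres of $M$, we have
\[
\partial L_c(M)=P_c(M)\cup\bigcup_\Sigma L_c(\Sigma),\qquad
\partial L_c^*(M)=P_c(M)\cup\bigcup_\Sigma L_c^*(\Sigma),
\]
and $P_c(M)\cap\Sigma=L_c(\Sigma)\cap L_c^*(\Sigma)$. So the identity on $P_c(M)$ and the mappings $h_{c,\Sigma}$ define a PL homeomorphism between these two boundaries. By (P4) it extends to a PL homeomorphism
\[
h_{c,M}\colon L_c(M)\to L_c^*(M).
\]
The set $P_c(M)$ contains an $(n-1)$-simplex with $L_c(M)$ on one side and $L_c^*(M)$ on the other. As $h_{c,M}$ fixes this simplex, it reverses orientation. Hence its Jacobian is negative on every affine piece.

Now consider the compact sets
\[
L_c=E\cup\bigcup_M L_c(M),\qquad L_c^*=E\cup\bigcup_M L_c^*(M)=\bigcup_{c'\neq c}L_{c'} .
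\]
The mappings $h_{c,M}$ agree on common spheres. Together with the identity on $E$, they define a bijection $h_c\colon L_c\to L_c^*$ that is continuous off $E$. It sends $L_c\cap Q$ into $Q$ for every cube $Q$ of the construction. These cubes form a neighborhood basis at each point of $E$, so $h_c$ is continuous there as well. Thus $h_c$ is a homeomorphism, and it is the identity on $L_c\cap L_c^*$.

The sets $L_c$ cover $Q_0$, and $L_c\cap L_{c'}\subseteq L_c\cap L_c^*$ for $c\neq c'$. We may therefore define a continuous mapping $F$ by setting $F=h_c$ on $L_c$. It fixes every point that lies in two of the sets $L_c$.

Property (ii) holds because each $n$-simplex of $K'$ lies in some $L_c(M)$. For (iii), let $[\hat\sigma_0,\dots,\hat\sigma_k]$ be a simplex of $K'$ with $\sigma_0\subsetneq\dots\subsetneq\sigma_k$, where $\sigma_0$ has vertices of colors $c\neq c'$. This simplex lies in the dual cells of both vertices, and hence in $L_c\cap L_{c'}$.

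It remains to prove (i). The bijection $h_c$ maps $L_c\cap\partial Q_0$ onto $L_c^*\cap\partial Q_0$, so $F(U)\subseteq U$. A point $y\in Q_0$ has at most one preimage in each $L_c$. If $y$ lies in just one set $L_c$, it has no preimage in that set. If it lies in two of the sets, its preimages in those two coincide. In both cases it has at most $2n$ preimages.

Let $x\in U$, and let $V\subseteq U$ be a neighborhood of $x$. Suppose first that $x$ lies in just one set $L_c$. Then $x\notin L_c^*$, so $F(x)\notin L_c$, and $L_c^*$ is a neighborhood of $F(x)$. Since $h_c(V\cap L_c)$ is a relative neighborhood of $F(x)$ in $L_c^*$, the set $F(V)$ is a neighborhood of $F(x)$.

Suppose instead that $x\in L_c\cap L_{c'}$ with $c\neq c'$. Then $F(x)=x$, and $F(V)$ contains relative neighborhoods of $x$ in both $L_c^*$ and $L_{c'}^*$. Since $L_c^*\cup L_{c'}^*=Q_0$, the set $F(V)$ is again a neighborhood of $F(x)$. Hence $F|_U$ is open.
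\end{proof}

\section{The sharpness of Theorem \ref{main}}\label{sharp}

We have no bound for the derivative of $F$. The next proposition removes the need for one. Its role resembles that of the result on the capacity of a point in \cite[Section~6]{WZ}.

Let $S$ be an $n$-simplex, and write $x=\sum_v x_vv$ in barycentric coordinates. Given positive weights $w=(w_v)$ at the vertices, define
\begin{equation}\label{Psi}
\Psi_w(x)=\frac{\sum_v w_vx_v\,v}{\sum_v w_vx_v}.
\end{equation}
This is a diffeomorphism of $S$ that preserves every face, and its inverse is given by the weights $1/w_v$. Its restriction to a face depends only on the weights at the vertices of that face. Its Jacobian is positive, as one sees by deforming all weights to $1$.

\begin{proposition}\label{compress}
Let $\Phi$ be as in Theorem~\ref{example}, and let $S\subset\R^n$ be an $n$-simplex with $(\diam S)^n\leq\kappa|S|$. Let $\alpha$ be a face of $S$ of dimension $n-1$ or $n-2$, and let $F\colon S\to\R^n$ be a PL mapping that is the identity on $\alpha$. Then there is $\delta\in(0,1]$ such that
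\[
\int_S\Phi(|D(F\circ\Psi_w)|)\leq C|S|
\]
whenever $w_v=1$ for $v\in\alpha$ and $0<w_v\leq\delta$ for $v\notin\alpha$. The constant $C$ depends only on $n$, $\kappa$ and $\Phi$; in particular, it does not depend on $F$.
\end{proposition}

\begin{proof}
For $x$ in the interior of $S$, put
\[
s(x)=\sum_{v\in\alpha}x_v,\qquad a(x)=\frac1{s(x)}\sum_{v\in\alpha}x_vv\in\alpha .
\]
Let $k=\dim\alpha$. With respect to normalized Lebesgue measure on $S$, the point $a$ is uniformly distributed on $\alpha$. The variable $s$ has density proportional to $t^k(1-t)^{n-1-k}$ on $(0,1)$, which is at most $C(n)t^{n-2}$. By \eqref{Phi}, for every $\Lambda\geq1$,
\begin{equation}\label{majorant}
\int_S\Phi(\Lambda/s)\leq C(n)|S|\,\Lambda^{n-1}\int_\Lambda^\infty\frac{\Phi(t)}{t^n}\,dt<\infty .
\end{equation}

Let $w_v=1$ for $v\in\alpha$ and $0<w_v\leq1$ otherwise. Differentiating \eqref{Psi} gives
\[
D\Psi_w(x)=\frac{\sum_v w_v\,(v-\Psi_w(x))\otimes\nabla x_v}{\sum_v w_vx_v}.
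\]
The denominator is at least $s(x)$. Also $|v-\Psi_w(x)|\leq\diam S$ and $|\nabla x_v|\leq C(n,\kappa)/\diam S$. Hence
\begin{equation}\label{DPsi}
|D\Psi_w|\leq\Lambda_0/s,\qquad\text{where }\Lambda_0=\Lambda_0(n,\kappa)\geq1 .
\end{equation}

Take any sequence $w^j$ of such weights with $w^j_v\to0$ for all $v\notin\alpha$, and write $\Psi_j=\Psi_{w^j}$. At every interior point of $S$ we have $\Psi_j\to a$ and $D\Psi_j\to Da$. In particular, $|Da|\leq\Lambda_0/s$.

Choose a finite triangulation $T$ of $S$ such that $F$ is affine on each of its simplices. For almost every $x\in S$, the point $a(x)$ lies in the relative interior of a $k$-simplex $\beta\subseteq\alpha$ of $T$, and no point $\Psi_j(x)$ lies in the $(n-1)$-skeleton of $T$. Fix such an $x$. For large $j$, the $n$-simplex of $T$ containing $\Psi_j(x)$ also contains $a(x)$, and hence contains $\beta$. Since $F$ is the identity on $\beta$, the matrix $DF(\Psi_j(x))$ fixes all vectors parallel to $\alpha$. These include the range of $Da(x)$. Therefore
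\[
D(F\circ\Psi_j)(x)-Da(x)=DF(\Psi_j(x))\big(D\Psi_j(x)-Da(x)\big)\longrightarrow0 .
\]

Let $\lambda\geq1$ be a bound for $|DF|$ on $S$. By \eqref{DPsi}, the functions $\Phi(|D(F\circ\Psi_j)|)$ are dominated by $\Phi(\lambda\Lambda_0/s)$, which is integrable by \eqref{majorant}. Dominated convergence and another application of \eqref{majorant} give
\[
\lim_{j\to\infty}\int_S\Phi(|D(F\circ\Psi_j)|)=\int_S\Phi(|Da|)\leq\int_S\Phi(\Lambda_0/s)\leq C_1|S|,
\]
where $C_1=C_1(n,\kappa,\Phi)$. As the sequence $w^j$ was arbitrary, the assertion holds with $C=C_1+1$.
\end{proof}

The following standard lemma lets us pass across the Cantor set.

\begin{lemma}\label{removable}
Let $E\subset U$ be compact, and let $u\colon U\to\R$ be bounded and continuous. Suppose that $u=0$ on $E$, that $u$ is locally Lipschitz on $U\setminus E$, and that $\int_{U\setminus E}|\nabla u|<\infty$. Then $u\in W^{1,1}(U)$, and $\nabla u=0$ almost everywhere on $E$.
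\end{lemma}

\begin{proof}
For $t>0$, the function $u_t=\sgn(u)\max\{|u|-t,0\}$ vanishes near $E$. It is therefore locally Lipschitz on $U$, with gradient $\chi_{\{|u|>t\}}\nabla u$. As $t\to0$, the functions $u_t$ converge uniformly to $u$, and their gradients converge in $L^1(U)$ to $\chi_{\{u\neq0\}}\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Since $n\geq3$, we may replace $\Phi(t)$ by $\Phi(t)+t$ without affecting \eqref{Phi}. So assume that $\Phi(t)\geq t$. Choose $\ell$ in \eqref{measure} so that $|E|>1-\epsilon$. Let $K$ and $F$ be given by Lemma~\ref{triangulation} and Proposition~\ref{reflection}.

Call a vertex $\hat\sigma$ of $K'$ \emph{special} if $\sigma$ is monochromatic. An $n$-simplex of $K'$ has the form $S=[\hat\sigma_0,\dots,\hat\sigma_n]$, where $\sigma_0\subsetneq\dots\subsetneq\sigma_n$. The vertex $\hat\sigma_0$ is special. Since no triangle of $K$ is monochromatic, the only other vertex of $S$ that can be special is $\hat\sigma_1$. The vertices that are not special thus span a face $\alpha_S$ of dimension $n-1$ or $n-2$.

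By Proposition~\ref{reflection}, $F$ is PL on $S$ and is the identity on $\alpha_S$. By Lemma~\ref{triangulation}(b), Proposition~\ref{compress} applies with $\kappa=C(n)$. Let $\delta_S$ be the number it provides.

Put $w_v=1$ if $v$ is not special. If $v$ is special, let $w_v$ be the minimum of $\delta_S$ over the finitely many $n$-simplices $S$ of $K'$ that contain $v$. The mappings \eqref{Psi} on the various simplices agree on common faces. They define a locally bi-Lipschitz homeomorphism $\Psi$ of $Q_0\setminus E$ that preserves every simplex of $K'$, and hence every shell and every sphere.

Extend $\Psi$ by the identity on $E$. The extension preserves every cube of the construction, so it is continuous at the points of $E$. It is therefore a homeomorphism of $Q_0$, and $\Psi(U)=U$.

Set $g=F\circ\Psi$ on $U$. By Proposition~\ref{reflection}, $g\colon U\to U$ is continuous and open, and every point has at most $2n$ preimages. In particular, $g$ is discrete. It is the identity on $E$. On $U\setminus E$ it is locally Lipschitz, with $J_g<0$ almost everywhere. Summing the estimate of Proposition~\ref{compress} over the $n$-simplices of $K'$ gives
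\[
\int_{U\setminus E}\Phi(|Dg|)\leq C\sum_S|S|=C|U\setminus E| .
\]
Since $\Phi(t)\geq t$, Lemma~\ref{removable} applies to each component of $g(x)-x$. Thus $g\in W^{1,1}(U,\R^n)$, and $Dg$ is the identity matrix almost everywhere on $E$.

The mapping $f=R\circ g$ now has the four listed properties. Near almost every point of $U\setminus E$ it is a diffeomorphism with positive Jacobian, so it is not sense-reversing. By the theorem of \v{C}ernavskii and V\"ais\"al\"a, it is sense-preserving.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonapprox}]
Suppose that continuous, open and discrete mappings $f_j\in W^{1,n-1}_{\loc}(U,\R^n)$ converge to $f$ in $W^{1,1}_{\loc}$. After passing to a subsequence, $Df_j\to Df$ almost everywhere, and the mappings $f_j$ are either all sense-preserving or all sense-reversing. Theorem~\ref{main}, applied to $f_j$ or to $R\circ f_j$, shows that $J_f\geq0$ almost everywhere or $J_f\leq0$ almost everywhere. This is impossible, because both $E$ and $U\setminus E$ have positive measure.
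\end{proof}

\end{document}
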